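\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]

\title{\sc An elementary proof of Selivanova's theorem on conservative
systems on $S^2$ with a cubic integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\noindent
A conservative system on a surface is given by a Riemannian metric and a
potential. On $S^2$, additional integrals of degree one or two in momenta are
well understood, see \cite{Kol}. The classical example of degree three is the
case of Goryachev--Chaplygin, see \cite{BKF}. In 1997 Selivanova \cite{S1}
found further examples. She considered the solution $u=\Psi_\tau(r)$ of
\begin{equation}\label{u}
\begin{gathered}
r^4u'u'''=-7r^3u'u''-2r^4u''^2+r^2uu''-2r^2u'^2+ruu'+u^2,\\
u(1)=0,\qquad u'(1)=1,\qquad u''(1)=\tau-1,
\end{gathered}
\end{equation}
and the system whose energy in polar coordinates $r,\varphi$ is
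\begin{equation}\label{en}
\frac{dr^2+r^2d\varphi^2}{r^4\Psi_\tau'^2}
-r^2\Psi_\tau'^2\left(r^2\Psi_\tau''+r\Psi_\tau'-\Psi_\tau\right)\cos\varphi .
\end{equation}
Her theorem states that, for $\tau$ in an interval $(0,T)$, this is a smooth
system on $S^2$ with a cubic integral and no additional integral of lower
degree. It also states that these systems differ from each other and from the
case of Goryachev--Chaplygin. She obtained $T\approx0.57735$ numerically.

The proof in \cite{S1} has two long parts. Existence and smoothness come from
a phase portrait and from asymptotics at a node. The absence of quadratic
integrals and the inequivalence are deduced from Kolokol'tsov's
classification \cite{Kol}.

The first part can be shortened, because the equation is solvable by
quadratures. The solution is due to Yehia \cite{Y1,Y2}, as explained in
\cite{Y3}. It was found again by Valent \cite{V}, who also determined when
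the metric closes up on $S^2$. For the absence of quadratic integrals,
however, Valent refers to Selivanova. Dullin and Matveev \cite{DM}, treating
a related family, also quote the global theory of quadratic integrals at this
point. Another route \cite[Proposition 3.1]{S3} goes through the cases of a
complex polynomial of degree at most four attached to the integral.

Here we prove the whole theorem, with the largest possible constant
$T=1/\sqrt3$, using only calculus and the basic theorems on ordinary
differential equations. The main simplification is in the second part. The
equations for a quadratic integral can be integrated once in closed form, and
the result is excluded by looking at $r=\infty$ and at $r=1$. After this, a
single number distinguishes all the systems: the slope of the radius of the
parallels at the minimum of the potential. It equals $\tau$ for (\ref{en})
and $0$ for the case of Goryachev--Chaplygin.

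In Section 2 we obtain the known solution from two conservation laws. The
polynomials $P$, $G$ used there and the relation $G_z=P$ are, up to scaling,
those of \cite[Theorems 1 and 2]{V}. Section 3 treats the poles, and Section 4
contains the main theorem. The cubic integral is the one given in \cite{S1}.

\section{Existence of global solutions}

\noindent
In this section we solve (\ref{u}). With $y=\log r$ and $x(y)=u(r)$ it becomes
\[
x'x'''=xx''-2x''^2+x'^2+x^2,\qquad x(0)=0,\quad x'(0)=1,\quad x''(0)=\tau .
\]
From now on a prime means $d/dy$, except on $\Psi_\tau$. Put
\[
v=x',\qquad w=x''-x,\qquad f=v^2w,\qquad z=v^2-x^2 .
\]
The equation then reads
\begin{equation}\label{w}
vw'=-(3x+2w)w .
\end{equation}
In the region $v>0$ the problem is therefore equivalent to
\begin{equation}\label{sys}
x'=v,\qquad v'=x+\frac f{v^2},\qquad f'=-\frac{xf}v,\qquad
(x,v,f)(0)=(0,1,\tau).
\end{equation}
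We shall use the polynomials
\[
P(z)=\tau^2-\frac{(z-1)^2(z+2)}{12},\qquad G(z)=zP+P_z^2 .
\]
They satisfy $P_z=(1-z^2)/4$ and $G_z=P$.

Let $T=1/\sqrt3$ and $0<\tau<T$. Since $P(1)=\tau^2>0$ and
$P(-1)=P(2)=\tau^2-\frac13<0$, the polynomial $P$ has simple zeros
$z_-\in(-1,1)$ and $z_+\in(1,2)$. It is positive between them, and its
maximum there is attained only at $z=1$. Thus $G$ increases on $[z_-,z_+]$
from the value $P_z(z_-)^2>0$, so $G>0$ on this closed interval.

\begin{theo}\label{ex}
For $0<\tau<T$ the solution of (\ref{sys}) exists for all $y\in\mathbb R$,
with $v>0$ and $f>0$. The function $z$ increases from $z_-$ to $z_+$, and
\begin{equation}\label{sol}
f=\sqrt{P(z)},\qquad x=\frac{z^2-1}{4f},\qquad v=\frac{\sqrt{G(z)}}f,\qquad
z'=\frac{2P(z)}{\sqrt{G(z)}} .
\end{equation}
For $\tau=T$ the function $v$ tends to zero at a finite value of $y$.
\end{theo}

\noindent{\em Proof.} Let $I$ be the maximal interval of existence in the
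region $v>0$. The equation for $f$ is linear, so $f>0$ on $I$. By (\ref{sys}),
\[
z'=\frac{2f}v,\qquad (xf)'=\frac{f(v^2-x^2)}v=\frac{zz'}2,\qquad
(f^2)'=-xf\,z' .
\]
As $z(0)=1$, the second relation gives $xf=(z^2-1)/4=-P_z(z)$. The third then
gives $f^2=P(z)$, so $z$ stays in $(z_-,z_+)$. Finally
$f^2v^2=f^2(z+x^2)=G(z)$. This proves (\ref{sol}) on $I$.

The function $2P/\sqrt G$ is smooth on $[z_-,z_+]$, positive inside and zero
at the ends. Hence the solution of the last equation in (\ref{sol}) with
$z(0)=1$ exists for all $y$ and increases from $z_-$ to $z_+$. By the other
three formulas, $(x,v,f)$ stays in a compact subset of the region $v>0$ on
each bounded part of $I$. So $I=\mathbb R$.

For $\tau=T$ we have $P=(z+1)^2(2-z)/12$ and $G=\int_{-1}^zP$. The same
argument applies as long as $z\in(-1,2)$. Near $z=-1$ the polynomials $P$ and
$G$ vanish to orders $2$ and $3$. Therefore $dy/dz=\sqrt G/(2P)$ is integrable
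there, and $v^2=G/P\to0$. \hfill$\Box$

\section{Behaviour at the poles}

\noindent
We now examine the solution at $r=0$ and $r=\infty$. In terms of $\Psi_\tau$
we have $v=r\Psi_\tau'$, and the potential in (\ref{en}) is $-f\cos\varphi$.

\begin{theo}\label{poles}
Let $0<\tau<T$. Then $z$ is an analytic function of $r^2$ at $r=0$ and of
$r^{-2}$ at $r=\infty$, and
\[
f=r\,\mu(r^2)=\frac1r\,\nu(r^{-2}),\qquad
v=\frac1r\,\xi(r^2)=r\,\zeta(r^{-2}),
\]
where $\mu,\nu,\xi,\zeta$ are positive analytic functions on $[0,\infty)$.
\end{theo}

\noindent{\em Proof.} For $0<r<\infty$ analyticity follows from (\ref{sys}).
At $z_-$ we have $\sqrt G=P_z$, and the zero of $P$ is simple. So
\[
\frac d{dz}\,(2y-\log P)=\frac{\sqrt G-P_z}P
\]
is analytic at $z_-$. Hence $r^2=P(z)e^{k(z)}$ with $k$ analytic at $z_-$.
The right side has a simple zero at $z_-$, so by the inverse function theorem
$z$ is analytic in $r^2$ at $0$. Then $f/r=e^{-k(z)/2}$ and
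$rv=\sqrt{G(z)}\,e^{k(z)/2}$ are positive and analytic in $r^2$ at $0$.
At $z_+$ we have $\sqrt G=-P_z$, and the same argument applies with $-y$ and
$1/r$ in place of $y$ and $r$. \hfill$\Box$

\section{Analytic conservative systems on $S^2$}

\noindent
In this section we prove the main theorem. The metric and the potential of
(\ref{en}) are
\[
g=\frac{dy^2+d\varphi^2}{v^2},\qquad V=-f\cos\varphi .
\]
As in \cite{S1}, we take the Hamiltonian $H=K+V$ with
$K=v^2(p_y^2+p_\varphi^2)$. A constant factor in $K$ would only rescale the
momenta and the time.

Two systems $(g,V)$ and $(\tilde g,\tilde V)$ are called {\em equivalent} if
there is a diffeomorphism $D$ of $S^2$ with $D^*\tilde g=\kappa_1g$ and
$\tilde V\circ D=\kappa_2V+\kappa_3$, for constants $\kappa_1>0$,
$\kappa_2\ne0$ and $\kappa_3$. Thus we allow rescalings as well as changes of
variables. The case of Goryachev--Chaplygin is given in spherical coordinates
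by
\begin{equation}\label{gc}
\tilde g=d\theta^2+\frac{d\varphi^2}{4+\cot^2\theta},\qquad
\tilde V=-\sin\theta\cos\varphi ,
\end{equation}
see \cite{BKF,S2}.

\begin{theo}
Let $0<\tau<T=1/\sqrt3$. Then (\ref{en}) is a real-analytic conservative
system on $S^2$, and
\[
F=p_\varphi^3+\tfrac32E,\qquad E=x\cos\varphi\;p_\varphi-v\sin\varphi\;p_y ,
\]
is an integral which is analytic on $T^*S^2$ and independent of $H$. Every
integral of degree at most two in momenta, with smooth coefficients, has the
form $c_1H+c_2$ with constant $c_1,c_2$.

Systems with different values of $\tau$ are not equivalent, and none of them
is equivalent to the case of Goryachev--Chaplygin.

The constant $T$ cannot be increased.
\end{theo}

\noindent{\em Proof. 1. Analyticity.} Put $\tilde r=1/r$. By
Theorem \ref{poles},
\[
g=\frac{dr^2+r^2d\varphi^2}{\xi(r^2)^2}
=\frac{d\tilde r^2+\tilde r^2d\varphi^2}{\zeta(\tilde r^2)^2},\qquad
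V=-\mu(r^2)\,r\cos\varphi=-\nu(\tilde r^2)\,\tilde r\cos\varphi .
\]
So $g$, $V$ and $z$ are analytic on $S^2$, as is the rotation field
$\partial_\varphi$. By (\ref{sys}) and (\ref{sol}),
\[
v^2\left(V_y\,p_\varphi-V_\varphi\,p_y\right)=fvE=\sqrt{G(z)}\,E .
\]
The left side is the momentum of the vector field obtained by turning
$\operatorname{grad}V$ through a right angle, so it is analytic on $T^*S^2$.
Since $G>0$ on $[z_-,z_+]$, the same is true of $E$ and $F$.

For $\tau=T$, Theorem \ref{ex} shows that $g$ blows up on a circle of finite
positive radius $r$. Hence $T$ cannot be increased.

\medbreak\noindent{\em 2. The cubic integral.} Hamilton's equations are
\[
\dot y=2v^2p_y,\qquad \dot\varphi=2v^2p_\varphi,\qquad
\dot p_y=-2\frac{v'}vK+f'\cos\varphi,\qquad \dot p_\varphi=-f\sin\varphi .
\]
In $\dot E$ the terms with $p_y^2$ and $p_yp_\varphi$ cancel, and by
(\ref{sys}) we are left with
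\[
\dot E=2v^2(v'-x)\sin\varphi\;p_\varphi^2-(xf+vf')\sin\varphi\cos\varphi
=-2p_\varphi^2\,\dot p_\varphi .
\]
So $\dot F=0$. The Jacobian $\partial(H,F)/\partial(p_y,p_\varphi)$ has the
leading term $6v^2p_yp_\varphi^2$. Hence $dH$ and $dF$ are independent on an
open dense set.

\medbreak\noindent{\em 3. Integrals of the geodesic flow.} We claim that a
quadratic form $A$ in momenta with $\{A,K\}=0$ is a linear combination of $K$
and $p_\varphi^2$ with constant coefficients. Write
\[
A=aK+p_\varphi\,(b\,p_y+c\,p_\varphi),
\]
where $a,b,c$ are functions of $y,\varphi$. Along the flow of $K$,
\[
\frac{\dot A}{2v^2}=K\Big(a_yp_y+\Big(a_\varphi-\frac{v'b}{v^3}\Big)p_\varphi\Big)
+p_\varphi\Big(b_yp_y^2+(b_\varphi+c_y)p_yp_\varphi+c_\varphi p_\varphi^2\Big).
\]
Comparing coefficients in $\dot A=0$ gives
\begin{equation}\label{kill}
a_y=0,\qquad b_y=c_\varphi,\qquad b_\varphi=-c_y,\qquad
(b/v)_y=-a_\varphi v .
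\end{equation}
The two middle equations are the Cauchy--Riemann equations familiar from
\cite{Bir,Kol}. They show that $b$ is harmonic. Since $v=x'$, the last
equation integrates to
\[
b=v\,(\alpha x+\beta),\qquad \alpha=-a_\varphi ,
\]
where $\alpha$ and $\beta$ depend only on $\varphi$. Therefore
$b_{yy}=v''(\alpha x+\beta)+3\alpha vv'$. Using $v'=x+w$, $v''=v+w'$ and
(\ref{w}), we can write $(b_{yy}+b_{\varphi\varphi})/v=0$ as
\begin{equation}\label{key}
(\alpha_{\varphi\varphi}+4\alpha)\,x+(\beta_{\varphi\varphi}+\beta)
+w\left[3\alpha-\frac{(\alpha x+\beta)(3x+2w)}{v^2}\right]=0 .
\end{equation}

Fix $\varphi$ and let $y\to+\infty$. Then $z\to z_+>1$, so (\ref{sol}) gives
$f\to0$ and $x\to+\infty$. From $v^2=x^2+z$ we get $v/x\to1$ and
$w=f/v^2\to0$. Thus the last term of (\ref{key}) tends to zero, which forces
\[
\alpha_{\varphi\varphi}=-4\alpha,\qquad \beta_{\varphi\varphi}=-\beta .
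\]
Now put $y=0$ in (\ref{key}). There $x=0$, $v=1$ and $w=\tau\ne0$, so
$3\alpha=2\tau\beta$. Differentiating this twice gives
$12\alpha=2\tau\beta$. Hence $\alpha=\beta=0$ and $b=0$. By (\ref{kill}),
$a$ and $c$ are constant, and the claim is proved.

If $L$ is a linear form in momenta with $\{L,K\}=0$, we apply the claim to
$p_\varphi L$. This form vanishes for $p_\varphi=0$, so the coefficient of
$K$ is zero and $L=c\,p_\varphi$. In other words, every Killing field of $g$
is a constant multiple of $\partial_\varphi$.

\medbreak\noindent{\em 4. Integrals of degree at most two.} The reduction to
step 3 is the usual one, compare \cite{DM}. The quadratic and the linear part
of such an integral $Q$ each commute with $K$. After subtracting a multiple
of $H$, we therefore have $Q=c\,p_\varphi^2+c_0\,p_\varphi+B(y,\varphi)$ with
constant $c,c_0$. Then
\[
0=\dot Q=-(2c\,p_\varphi+c_0)f\sin\varphi+2v^2(B_yp_y+B_\varphi p_\varphi),
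\]
so $c_0=0$, $B_y=0$ and $B_\varphi=c\,w\sin\varphi$. Thus $cw$ does not
depend on $y$. Since $w(0)=\tau$ and $w\to0$ as $y\to+\infty$, we get $c=0$.
Hence $Q=B$ is constant.

\medbreak\noindent{\em 5. Inequivalence.} Let $\rho=|\partial_\varphi|_g$ be
the radius of the parallels. For (\ref{en}) we have $\rho=1/v$. The function
$f=\sqrt{P(z)}$ attains its maximum only at $y=0$. So $V$ attains its minimum
and its maximum only on the circle $y=0$, and there
\[
|\operatorname{grad}\rho|_g=\frac{|v'|}v=\tau .
\]
For (\ref{gc}) both extrema of the potential lie on the equator. There the
radius $(4+\cot^2\theta)^{-1/2}$ is maximal, so its gradient is $0$.

Suppose that $D$ is an equivalence from (\ref{en}) to a system
$(\tilde g,\tilde V)$ which is either another member of the family or
(\ref{gc}). The rotation field of $\tilde g$ pulls back to a Killing field of
$g$ whose flow has least period $2\pi$. By step 3 this field is
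$\pm\partial_\varphi$. So $D$ multiplies both $\rho$ and all lengths by
$\sqrt{\kappa_1}$, and therefore preserves $|\operatorname{grad}\rho|$. It
also takes the minimum point of $V$ to the minimum or maximum point of
$\tilde V$. Hence the second system cannot be (\ref{gc}), and its parameter
equals $\tau$. \hfill$\Box$

\medbreak\noindent
{\bf Comment.} The value $1/\sqrt3=0.577350\ldots$ agrees with the numerical
value in \cite{S1}. The auxiliary theorems of \cite{S1} on existence and
asymptotics are stated for all $|\tau|<T$. They follow from Theorems \ref{ex}
and \ref{poles}, because $\Psi_0=\frac12(r-1/r)$ and
$\Psi_{-\tau}(r)=-\Psi_\tau(1/r)$.

\end{document}
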